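# Delaunay surfaces in Berger spheres from circles on the round sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Torralbo's classification of complete rotational surfaces of constant mean curvature in the Berger spheres. Rescaling the angular velocity of the profile curve produces a curve on a round 2-sphere whose geodesic curvature is twice the mean curvature of the surface. Surfaces of constant mean curvature therefore correspond to circles, and their five types correspond to five positions of a circle relative to the poles.

## 1. The theorem and its known proofs

Write points of $S^3\subset\mathbb C^2$ as $(z,w)=(\cos x\,e^{iy},\sin x\,e^{it})$, with $0\le x\le\pi/2$. For $\kappa>0$ and $\tau\neq0$, the Berger metric is

$$
g=\frac4\kappa\Big[g_{\rm round}+\Big(\frac{4\tau^2}{\kappa}-1\Big)\eta^2\Big],\qquad \eta=\cos^2x\,dy+\sin^2x\,dt .
$$

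We may take $\tau>0$. An oriented immersed surface is *rotational* if it is invariant under $(z,w)\mapsto(z,e^{it}w)$. Off the *axis* $\{w=0\}$, the orbits are parametrized by the points $z$ of the open unit disc $\mathbb D$. There the surface is swept out by a regular curve in $\mathbb D$, its *profile*. As usual, we identify a surface with its coverings, so a closed profile is counted once.

The mean curvature $H$ is half the trace of the second fundamental form with respect to the unit normal $N$. Let $\nu$ be the unit vector in the direction of $-\partial_x$. Torralbo's *energy* is

$$
E=\frac{\sqrt\kappa}{2}\,\sin x\cos x\;g(N,\nu)-H\sin^2x .
$$

Put $E_\pm=\frac14\big(-2H\pm\sqrt{4H^2+\kappa}\big)$. In cases (iii)–(v) below, put

$$
T=2\int_{x_1}^{x_2}\frac{(E+H\sin^2x)\sqrt{1+\frac{4\tau^2}{\kappa}\tan^2x}}{\tau\sqrt{\sin^2x\cos^2x-\frac4\kappa(E+H\sin^2x)^2}}\,dx ,
$$

where $x_1<x_2$ are the zeros of the denominator in $[0,\pi/2]$.

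**Theorem** (Torralbo [T, Theorem 1]). *Let $\Sigma$ be a complete connected rotational surface of constant mean curvature $H\ge0$. Then $E$ is a constant in $[E_-,E_+]$. Every such pair $(H,E)$ occurs, and it determines $\Sigma$ up to a rotation of $z$.*

*(i) If $E=0$, then $\Sigma$ is an immersed sphere. If also $H=0$, it is the great sphere $\{\operatorname{Im}z=0\}$, up to a rotation of $z$.*

*(ii) If $E=E_\pm$, then $\Sigma$ is the Clifford torus $|z|^2=\frac12\pm H/\sqrt{4H^2+\kappa}$.*

*(iii) If $0<E<E_+$ or $E_-<E<-H$, then $\Sigma$ is an unduloid. Its profile is a graph $x=h(y)$, $y\in\mathbb R$, oscillating between $x_1$ and $x_2$ with least period $|T|$.*

*(iv) If $-H<E<0$, then $\Sigma$ is a nodoid. Along its profile, $x$ oscillates periodically between $x_1$ and $x_2$. In each period, $y$ reverses direction twice and changes by $T$.*

*(v) If $E=-H\ne0$, the profile is a union of congruent loops meeting at the "north pole" $z=0$.*

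*In cases (iii)–(v), $\Sigma$ is compact if and only if $T\in\pi\mathbb Q$. In case (iii), it is compact and embedded if and only if $T=2\pi/k$ for an integer $k\neq0$.*

**Previous proofs.** The round case is due to Hsiang (see [T]). Torralbo computes the connection and the mean curvature, obtains a nonlinear system with a first integral, and analyses its solutions case by case. He continues them by reflection, and by a separate gluing at the north pole.

The simplest later treatment I know is Käse's [Kä], which covers screw motions in all the spaces $\mathbb E(\kappa,\tau)$. From the reduction theorem of Back, do Carmo and Hsiang he derives an equation for the tangent angle $\theta$ of the profile. For $\kappa=4$ it reads

$$
\theta'+2\cot 2x\,\sin\theta=2H .
$$

He then studies positive and negative energy separately, proving that turning points exist and continuing solutions by reflection. He assumes $H>0$ and removes the circles $z=0$ and $w=0$. Liu and Ma [LM, §3] derive an equivalent system and treat the range $-H<E<0$ through its phase portrait.

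**What is new.** The contribution is the proof. Käse's equation is also the equation of a curve of geodesic curvature $2H$ on a round sphere. We construct that curve directly, by a correspondence that is regular at the north pole, and read the theorem off a circle. This needs no connection coefficients, no reduction theorem, no qualitative analysis of a differential equation and no gluing. It also includes $H=0$. The three tools are standard:

- If $N$ is a unit normal field of a foliation by hypersurfaces, the principal curvatures of the leaves sum to $-\operatorname{div}N$.
- A curve of constant geodesic curvature on a round sphere runs along a circle.
- The spherical law of cosines.

The idea has Euclidean antecedents in Delaunay's rolling construction [D] and Kenmotsu's formula [Ke]. The latter can be read as saying that the radius of a surface of revolution in $\mathbb R^3$ is the distance from the origin to a point moving on a plane curve of curvature $2H$.

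Sections 2 and 3 contain the whole proof. Section 4 recovers further results of [T].

## 2. The shadow of a profile

Multiplying $g$ by $\kappa/4$ replaces $\kappa$ by $4$ and multiplies $\tau$, $H$ and $E$ by $2/\sqrt\kappa$. The statement is unchanged, so assume $\kappa=4$. Put

$$
f=\sin x\cos x,\qquad \lambda=\frac{|\partial_t|}{\tau}=\frac{\sin x}{\tau}\sqrt{\cos^2x+\tau^2\sin^2x}.
$$

Then

$$
g=dx^2+f^2(dy-dt)^2+\tau^2\eta^2, \tag{1}
$$

with volume element $\tau f\,dx\,dy\,dt$. Dividing by $|\partial_t|=\tau\lambda$ gives the area element of the orbit space $\mathbb D$. Its metric is therefore

$$
dx^2+(f/\lambda)^2dy^2 .
$$

Compare this with the round sphere $S$ of radius $\frac12$, whose metric in polar coordinates is

$$
dx^2+f^2d\varphi^2 .
$$

Call its poles $P=\{x=0\}$ and $Q=\{x=\pi/2\}$. The **shadow** of a profile $\gamma=(x(s),y(s))$ is the curve $c=(x(s),\varphi(s))$ in $S\setminus\{P\}$ given by

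$$
dy=\lambda\,d\varphi . \tag{2}
$$

This also makes sense when $\gamma$ passes through $z=0$. Identify $S\setminus\{P\}$ with $\mathbb D$ by $a=\cos x\,e^{i\varphi}$. Then $\lambda$ is a smooth positive function of $|a|^2$, equal to $1$ at $a=0$, and $|a|^2d\varphi=\operatorname{Im}(\bar a\,da)$. Hence $(\lambda-1)\,d\varphi$ is a smooth form on all of $\mathbb D$. So is $(\lambda^{-1}-1)\,dy$, for the same reason. Relation (2) can now be written

$$
z=a\,\exp\Big(i\!\int_c(\lambda-1)\,d\varphi\Big),\qquad a=z\,\exp\Big(i\!\int_\gamma(\lambda^{-1}-1)\,dy\Big), \tag{3}
$$

and at the centre $|z'|=|a'|$. Thus, up to rotations, (3) is a bijection between regular profiles and regular curves in $S\setminus\{P\}$.

By (2), $\gamma$ and $c$ have the same speed and make the same angle $\theta$ with $\partial_x$. In arclength,

$$
x'=\cos\theta,\qquad (f/\lambda)\,y'=f\varphi'=\sin\theta . \tag{4}
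$$

Orient $\mathbb D$ by $dx\wedge dy$ and $S$ by $dx\wedge d\varphi$. Direct $\gamma$ so that $N$ projects to its left normal, and let $n$ be the left normal of $c$. Both $N$ and $n$ have $x$-component $-\sin\theta$. In particular,

$$
E=f\sin\theta-H\sin^2x . \tag{5}
$$

**Lemma.** *For every rotational surface, the geodesic curvature of the shadow is $k_c=2H$.*

*Proof.* Work first off $z=0$. Near a parameter where $x'\ne0$, the angle $\theta$ is a function of $x$. The $y$-translates of the surface foliate an open set, and so do the $\varphi$-translates of $c$. This extends $N$ and $n$ to unit normal fields whose components depend only on $x$. The volume density $\tau f$ of $S^3$ is a constant multiple of the area density $f$ of $S$, so

$$
2H=-\operatorname{div}N=\frac1f\,\frac{d}{dx}(f\sin\theta)=-\operatorname{div}n=k_c . \tag{6}
$$

On an interval where $x$ is constant, the same line applies to the foliations $x=\text{const}$, with $\sin\theta=\pm1$. Parameters of these two kinds are dense, so $k_c=2H$ everywhere by continuity. ∎

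## 3. Proof of the theorem

### The circle

By the Lemma, the mean curvature is a constant $H\ge0$ exactly when the shadow runs positively along the boundary $C$ of a disc $B\subset S$ of radius $R$, where

$$
\cot 2R=H,\qquad 0<R\le\pi/4 .
$$

The points of $\Sigma$ on the axis are zeros of a nontrivial Killing field of $\Sigma$, so they are isolated. The rest of $\Sigma$ is thus connected and is swept out by one profile. This profile lifts to a curve of the same speed in $\Sigma$, orthogonal to the orbits. By completeness it can stop only at the axis. So the shadow goes round $C$ forever if $P\notin C$, and runs once from $P$ to $P$ if $P\in C$.

Conversely, a circle missing $P$ gives through (3) a profile that is defined for all arclength and stays away from the axis, hence a complete surface. Circles through $P$ are treated in case (i).

Let $O$ be the centre of $B$, and let $d\in[0,\pi/2]$ be its distance from $P$. At a point of $C$, the directions towards $P$ and $O$ are $-\partial_x$ and $n$, whose inner product is $\sin\theta$. The law of cosines gives

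$$
\cos2d=\cos2x\cos2R+\sin2x\sin2R\,\sin\theta .
$$

Divide by $\sin 2R$ and use (5). The right side becomes $H+2E$, so

$$
2E=\frac{\cos2d-\cos2R}{\sin2R},\qquad 2(E+H)=\frac{\cos2d+\cos2R}{\sin2R}. \tag{7}
$$

Thus $E$ is constant. Since $1/\sin2R=\sqrt{1+H^2}$, it decreases strictly from $E_+$ to $E_-$ as $d$ goes from $0$ to $\pi/2$. Hence $(H,E)$ determines $C$ up to a rotation about $P$, and so determines $\Sigma$ up to a rotation of $z$.

The distance from $O$ to $Q$ is $\pi/2-d$. By (7), $P$ is inside $B$ exactly when $E>0$, and $Q$ is inside $B$ exactly when $E+H<0$. The five cases are therefore as follows.

| Case | Energy | Position of $C$ |
|---|---|---|
| (i) | $E=0$ | passes through $P$ |
| (ii) | $E=E_\pm$ | is centred at a pole |
| (iii) | $0<E<E_+$ or $E_-<E<-H$ | separates the poles, and is not centred at either |
| (iv) | $-H<E<0$ | has both poles outside it |
| (v) | $E=-H\neq0$ | passes through $Q$ but not $P$ |

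### Case (i)

The profile is an arc with both ends on the axis. By (5), $\sin\theta=H\tan x$, so (4) gives

$$
\frac{dy}{dx}=\pm\frac H\tau\tan x\,\sqrt{\frac{1+\tau^2\tan^2x}{1-H^2\tan^2x}} . \tag{8}
$$

This is odd and analytic near $x=0$. Near each end, $y$ is therefore an analytic function of $|w|^2=\sin^2x$, and the surface is a smooth graph $z=\sqrt{1-|w|^2}\,e^{iy}$ over a neighbourhood of $w=0$. So the arc sweeps out an immersed sphere.

If $H=0$, then $C$ is a great circle through $P$, so $a$ runs along a diameter of $\mathbb D$. By (3), so does $z$. After a rotation, $\Sigma=\{\operatorname{Im}z=0\}$.

### Case (ii)

Here $x\equiv R$ or $x\equiv\pi/2-R$. Hence

$$
|z|^2=\frac{1\pm\cos2R}{2}=\frac12\pm\frac{H}{\sqrt{4H^2+4}} .
$$

### Cases (iii)–(v)

The great circle through $P$ and $O$ cuts $C$ into two symmetric halves. Along one, $x$ increases strictly from its minimum $x_1>0$ to its maximum $x_2$. Along the other it decreases back. Put

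$$
q=f\sin\theta=E+H\sin^2x=E\cos^2x+(E+H)\sin^2x .
$$

The function $f^2-q^2=(fx')^2$ vanishes at $x_1$ and $x_2$. It is quadratic in $\sin^2x$, so these are the two zeros named in the theorem. By (4),

$$
x'=\pm\frac{\sqrt{f^2-q^2}}{f},\qquad y'=\frac{\lambda q}{f^2}. \tag{9}
$$

Since $\lambda/f=\tau^{-1}\sqrt{1+\tau^2\tan^2x}$, each half of $C$ changes $y$ by $T/2$. The corresponding arcs of the profile are mirror images.

In case (iii), $E$ and $E+H$ have the same sign, so $q$ never vanishes. Thus $y'$ has a fixed sign and $T\ne0$. The profile is a graph $x=h(y)$ over $\mathbb R$, with one maximum and one minimum in each period $|T|$.

In case (iv), $q$ changes sign exactly where $\sin^2x=-E/H$. There $f^2-q^2>0$, so this value of $x$ lies in $(x_1,x_2)$. Thus $y$ reverses direction once on each half of $C$.

In case (v), each turn of $C$ from $Q$ to $Q$ gives a loop from $z=0$ to $z=0$, along which $\arg z$ changes by $T$. The profile is regular, so $\arg z$ jumps by $\pi$ as it passes through $0$. Each loop is therefore the previous one rotated by $T+\pi$.

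### Compactness and embeddedness

Let $L$ be the length of $C$. We have shown that $z(s+L)=e^{i\Theta}z(s)$, where $\Theta=T$ in cases (iii) and (iv), and $\Theta=T+\pi$ in case (v). If $T\in\pi\mathbb Q$, the profile closes and $\Sigma$ is an immersed torus. Otherwise the profile meets the circle $|z|=\cos x_1$ in a countable dense subset. This subset is not closed, so $\Sigma$ is not compact.

In case (iii), if $T=2\pi/k$, then $h$ is $2\pi$-periodic. The profile is then a simple closed polar graph, and $\Sigma$ is an embedded torus. Otherwise $2\pi\notin T\mathbb Z$, so $h(y+2\pi)-h(y)$ is negative at a maximum of $h$ and positive at a minimum. Two successive turns of the profile then cross, and $\Sigma$ is not embedded. ∎

## 4. Supplements

These are not needed for the theorem. In §§4.1–4.3 we keep $\kappa=4$, and we write $v=\tan^2x$.

### 4.1. Which spheres are embedded

This is [T, Corollary 1]. Let $E=0<H$. After a rotation, the profile is $y=\pm Y(x)$ for $0\le x\le2R$, where $Y$ decreases strictly to $Y(2R)=0$. Torralbo's substitution $u=\sqrt{(1-H^2v)/(1+\tau^2v)}$ turns (8) into

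$$
\frac{dY}{du}=\frac{H\tau}{H^2+\tau^2u^2}+\frac H\tau\,\frac{\beta^2}{1-\beta^2u^2},\qquad \beta^2=\frac{1-\tau^2}{1+H^2}.
$$

Hence

$$
Y=\arctan\frac{\tau u}{H}+\frac H\tau\,\beta\operatorname{artanh}(\beta u),
$$

which is real also when $\beta$ is imaginary. The two halves of the profile meet exactly where $Y\in\pi\mathbb Z$. So the sphere is embedded if and only if $Y<\pi$ at $x=0$, that is, at $u=1$. For fixed $H$ this fails when $\tau$ is small.

### 4.2. Inflection points

The proof in [T] also describes the convexity of the profiles in the $(y,x)$-plane. Between $x_1$ and $x_2$ there is exactly one inflection in case (iii), and there is none in cases (iv) and (v).

To see this, put $F=E+H$. By (9),

$$
\Big(\frac{dx}{dy}\Big)^2=\tau^2m(v),\qquad m(v)=\frac{v\,(E+Fv)^{-2}-1}{1+\tau^2v},
$$

so $d^2x/dy^2$ has the sign of $m'(v)$. In case (v), $F=0$ and $m'>0$. In the other two cases, the equation $m(v)=\mu>0$ is the cubic

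$$
(E+Fv)^2(1+\mu+\mu\tau^2v)-v=0 .
$$

Its leading and constant coefficients are positive. It therefore has a negative root, and at most two positive roots counted with multiplicity. But $m$ vanishes at both ends of the range of $v$, so it takes each positive value below its supremum at least twice. Such values are thus not critical. In case (iii) the maximum is a double root, so it is attained once and gives the only critical point. In case (iv), $m$ has a pole, so there is no critical point.

### 4.3. The period of a nodoid

In case (iv) the disc $B$ contains no pole, so Stokes' theorem gives

$$
T=\oint_C\lambda\,d\varphi=\iint_B\frac{d\lambda}{dx}\,dx\wedge d\varphi . \tag{10}
$$

Now $\tau^2\lambda^2=\sin^2x+(\tau^2-1)\sin^4x$. If $\tau^2\ge\frac12$, then $\lambda$ is increasing and $T>0$. If $\tau^2<\frac12$, then $\lambda$ has an interior maximum, and sliding a small disc across it produces $T=0$. This explains the threshold $\kappa>8\tau^2$ for the embedded tori of [LM]; compare the tubes of [Kä]. Those tori show that nodoids can be embedded, contrary to a remark within the proof in [T].

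### 4.4. The group $\mathrm{Sl}(2,\mathbb R)$

The companion classification [T, Theorem 2] follows in the same way. Normalize $\kappa=-4$ and write $(z,w)=(\cosh x\,e^{iy},\sinh x\,e^{it})$. The metric is (1) with

$$
f=\sinh x\cosh x,\qquad \eta=\cosh^2x\,dy-\sinh^2x\,dt .
$$

Now $S$ is the hyperbolic plane of curvature $-4$, and there is no point $Q$. The function $\lambda=\tau^{-1}\sinh x\sqrt{\cosh^2x+\tau^2\sinh^2x}$ is increasing. The Lemma holds with the same proof. By (6), $E=f\sin\theta-H\sinh^2x$ is constant, and (9) holds with $q=E+H\sinh^2x$.

If $H>1$, the shadow is a circle with $\coth2R=H$. The hyperbolic law of cosines gives

$$
2E=\frac{\cosh2R-\cosh2d}{\sinh2R}.
$$

As in Section 3, we get a sphere for $E=0$, an unduloid for $E>0$ (a torus $x\equiv R$ if $d=0$), and a nodoid for $E<0$. The same compactness and embeddedness criteria hold, with $T=\oint_C\lambda\,d\varphi$.

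Here every nodoid has $T>0$, by (10). Starting from $x=x_1$, the coordinate $y$ first decreases, yet it has gained $T/2$ on reaching $x=x_2$. In between it returns to its initial value, where the profile meets its mirror image. So these nodoids are never embedded.

If $0\le H\le1$, the shadow lies on a geodesic, an equidistant curve or a horocycle. Along such a curve, $x$ has one minimum and increases to infinity on both sides, so $\Sigma$ is not compact. If $E=0$, the curve passes through $P$ and $\Sigma$ is a graph over the $w$-plane. If $E\neq0$, then (9) shows that $y$ is monotone unless $E<0<H$, in which case it reverses direction once on each side of the minimum.
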